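\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\Ft{\mathbb F_2}

\begin{document}

\title{\bf On the Number of Free Parameters in Knot Polynomials for Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{ABSTRACT}

\bigskip

{\footnotesize
We prove the two conjectures of Morozov, Morozov and Popolitov on the hypercube HOMFLY polynomial
of virtual knots. Besides $q$ and $A=q^N$, this invariant contains infinitely many algebraically
independent parameters, which are quantum dimensions of explicitly described fat graphs.
Infinitely many of them, including the dimension of the one-loop graph, remain independent when
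factorization of composites is imposed. The number of parameters with at most $n$ non-virtual crossings
is $(2n-1)!!\,e^{o(n)}$, so it grows at the same rate as the number of all fat graphs.
With factorization it is $n^{(1+o(1))n}$. The stronger expectation, that all indecomposable
fat graphs are independent, is false: we give a relation between two of them with seven edges.
}

\bigskip

\section{Introduction}

The fundamental HOMFLY polynomial of an ordinary link is a sum over the vertices of a hypercube.
Each vertex carries a planar graph, and the values of these graphs are determined by the local
MOY-relations \cite{MOY}. The same sum can be written for virtual links \cite{Kvirt,virtHOMFLY},
and its terms are then ``quantum dimensions'' of arbitrary fat graphs, or {\it dessins} \cite{MMP12}.
The MOY-relations still guarantee topological invariance, but they no longer evaluate every graph.

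Morozov, Morozov and Popolitov \cite{MMP} listed by computer the indecomposable, or {\it atomic},
dessins with $1,\dots,7$ edges. They found $1,1,5,15,91,784,9160$ of them and saw no relation
among these. Their minimal conjecture says that the dimension of the dessin with one vertex and one
edge is a free parameter, even if HOMFLY is required to factorize on composite knots.
Their maximal conjecture says that there are infinitely many free parameters, many of which survive
this requirement. As they point out, a large dessin might force a relation between small ones,
so a finite computation cannot settle either statement.

The closest rigorous results known to us have a fixed $N$ or a different skein relation.
For $N=3$, Kauffman and Manturov \cite{KM} obtained an invariant with values in combinations of
irreducible non-planar graphs. Their argument uses Kuperberg's reduction rules, which are special to
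small rank. Khovanov-Rozansky matrix factorizations make sense for non-planar graphs \cite{KR}.
They give particular dimensions for each integer $N$, with no parameter to vary.
Turaev's skein algebra of virtual knots \cite{Tur} is a polynomial ring, but its defining relation
discards the crossings between the two components of a smoothing.

In this paper we prove both conjectures for generic $q$ and $A$, and we find the growth rate of the
number of parameters. The parameters are indexed by dual graphs. Every connected simple graph
contributes one. A graph without triangles and without twin vertices contributes one for each choice
of cyclic orders at its vertices, up to reversals and symmetries.

The idea is to lift the MOY-relations to isomorphisms of graded modules. The Hilbert series of any
family of submodules respected by these isomorphisms then solves all the relations, for dessins of all
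sizes at once. Our modules consist of functions on colorings, with congruences along Kempe cycles.
This follows the foam calculus of Robert-Wagner and Khovanov-Robert \cite{RW} and the description of
equivariant cohomology in \cite{GKM}. We work in characteristic two, where no planarity is needed, and
we prove the required properties directly. Counting double curves modulo two is familiar from the
cobordism theory of free knots \cite{Man}. Our treatment of composites is an analogue of the splitting
of link homology in finite characteristic, due to Shumakovitch and Wang \cite{Split}.

Section \ref{sec:algebra} says precisely what a free parameter is.
Sections \ref{sec:modules} and \ref{sec:moy} construct the modules and the isomorphisms, and
Section \ref{sec:surface} shows what these isomorphisms remember about a dessin.
The main theorems are in Section \ref{sec:results}, and their counterparts with factorization are in
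Section \ref{sec:fact}. Appendix \ref{app:count} counts the parameters.
Appendix \ref{app:relation} gives a relation between atomic dessins which lies beyond the range searched
in \cite{MMP}.

\section{Dessins + MOY-relations = algebra of parameters}\label{sec:algebra}

A dessin $\gamma$ is a finite collection of oriented circles (Seifert cycles, or vertices) with finitely
many pairs of points joined by edges. Contracting the edges gives a directed graph whose {\it nodes}
have two inputs and two outputs. We call the edges of this directed graph {\it arcs}.
At a node, the Seifert cycles match inputs with outputs in one of the two possible ways.
Following the other matching at every node, we trace the {\it link components}.

The {\it dual graph} $\gamma^*$ has a vertex for each link component and an edge for each node.
A component passes its nodes in a cyclic order, so each vertex of $\gamma^*$ has a cyclic order of
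half-edges. Any graph with any cyclic orders comes from a unique dessin.
Reversing a link component reverses the order at one vertex.
We call $\gamma$ {\it simple} if $\gamma^*$ has no loops, multiple edges or isolated vertices.

A virtual link diagram $\mathcal L$ gives a dessin $\Gamma^{\mathcal L}$ with black and white edges,
according to the signs of its non-virtual crossings. The hypercube formula \cite{MMP12,MMP} is
\begin{equation}\label{eq:cube}
H^{\mathcal L}=(A/q)^{n_\bullet(\Gamma^{\mathcal L})-n_\circ(\Gamma^{\mathcal L})}
\sum_{\gamma\subseteq\Gamma^{\mathcal L}}(-q)^{n_\bullet(\gamma)-n_\circ(\gamma)}D_\gamma ,
\end{equation}
where $\gamma$ keeps all the vertices and some of the edges, and $n_\bullet,n_\circ$ count the black
and white edges. The dimensions are multiplicative under disjoint union. Topological invariance
amounts to the following rules, in which $[N-j]=(Aq^{-j}-A^{-1}q^{j})/(q-q^{-1})$ and $[2]=q+q^{-1}$:
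\begin{gather}
D_{\gamma^{(0)}}=[N]\,D_\gamma,\qquad D_{\gamma^{(1)}}=[N-1]\,D_\gamma,\qquad
D_{\gamma^{(2)}}=[N-2]\,D_\gamma+D_{\gamma'},\label{eq:circle}\\
E_1E_1=[2]\,E_1,\label{eq:two}\\
E_1E_2E_1+E_2=E_2E_1E_2+E_1.\label{eq:three}
\end{gather}
Here $\gamma^{(r)}$ is $\gamma$ with a new Seifert cycle attached by $r$ edges.
For $r=2$ the cycle is attached to strands $1\to2$ and $3\to4$, and $\gamma'$ has the strands
$1\to4$ and $3\to2$ instead. The symbol $E_i$ is an edge between the $i$-th and $(i+1)$-st of several
parallel strands. In each rule the terms are planar pictures inside a disc, and the dessin outside the
disc is arbitrary.

The list in \cite{MMP} also contains the $[N-3]$-rule, which expresses the third Reidemeister move
with a cyclically oriented triangle. This move is a composition of second moves and a braid-like third
move \cite{Pol}. Hence that rule follows from \eqref{eq:circle}--\eqref{eq:three}, as noted in
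Remark 2 of \cite{MMP}.

Let $\cS$ be the vector space over $\mathbb Q(q,A)$ spanned by symbols $D_\gamma$, for all dessins
including the empty one, modulo all instances of \eqref{eq:circle}--\eqref{eq:three}.
Disjoint union makes $\cS$ a commutative algebra, and \eqref{eq:cube} is a virtual link invariant with
values in $\cS$. We call a set $\cF$ of connected dessins {\bf free} if the elements $D_\gamma$,
$\gamma\in\cF$, are algebraically independent in $\cS$.

The dimensions in a free set can be treated as new variables. Indeed, some prime ideal of $\cS$
contains no non-zero polynomial in them, and the quotient has a countable field of fractions.
So any algebraically independent complex values of $q$, $A$ and $D_\gamma$, $\gamma\in\cF$, extend to
a complex solution of all the rules.

\section{Colorings + congruences = graded modules}\label{sec:modules}

Fix $m\ge2$ and put $N=2^m$. Let $R=\Ft[t_1,\dots,t_m]$ with $\deg t_i=1$, and let $Q\subset R$ be the
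set of all $N$ linear forms. The product $\Delta$ of the non-zero forms has degree $N-1$.
Below, $g$ always denotes a non-zero element of $Q$, and $\cO_g$ is the localization of $R$ at the
prime $(g)$.

A {\it web} is a finite directed graph, with nodeless circles allowed, in which every node has $k$ inputs
and $k$ outputs for some $k\in\{1,2,3\}$. The $1$-nodes are just marks on arcs and can be inserted or
erased at will. A dessin is regarded as a web by forgetting the matchings at its nodes.
A {\it coloring} $c$ assigns an element of $Q$ to every arc, so that at each node the inputs have
distinct colors and the outputs have the same set of colors. Each arc $e$ defines a function on
colorings,
\[
x_e(c)=c(e)^2 .
\]

Given $c$ and $g$, call a node a {\it $g$-node} if it carries two colors $a$ and $a+g$.
There is at most one such pair at a node. At a $g$-node, join the two inputs with these colors to each
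other, and likewise the two outputs. In all other cases join an input to the output of the same color.
This divides the arcs into closed Kempe cycles, which we call {\it $g$-cycles}.

The {\it $g$-class} $B$ of $c$ is the set of colorings congruent to $c$ modulo $g$ on every arc.
Its members are obtained from $c$ by adding $g$ along a union of $g$-cycles.
They all have the same $g$-nodes and $g$-cycles, whose numbers we denote by $n(B)$ and $\kappa(B)$.

Let $\cO(B)$ be the $\cO_g$-algebra of functions on $B$ generated by the $x_e$.
For a $g$-cycle $Z$ the function $y_Z=x_e+c(e)^2$ does not depend on $e\in Z$, and it takes the
values $0$ and $g^2$. Therefore
\begin{equation}\label{eq:local}
\cO(B)=\bigotimes_Z\ \cO_g[y_Z]/(y_Z^2+g^2y_Z).
\end{equation}
This is a local ring with maximal ideal $(g,y_Z)$. Put
\[
\Lambda(B)=g^{\,n(B)-\kappa(B)}\,\cO(B).
\]
The module of a web $w$ is
\begin{equation}\label{eq:M}
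M(w)=\bigl\{f:\{\text{colorings of }w\}\to R[\Delta^{-1}]\ \bigm|\
f|_B\in\Lambda(B)\text{ for all $g$ and all $g$-classes }B\bigr\}.
\end{equation}
We give $f$ degree $d$ if all its values have degree $d+\sum\binom k2$, the sum being over the nodes.

The conditions in \eqref{eq:M} are homogeneous divisibility conditions on the coefficients of $f|_B$ in
the square-free monomials of the $y_Z$. They bound the poles of $f$, and they hold for every
$R$-valued function multiplied by a high power of $\Delta$.
So $M(w)$ is a finitely generated graded $R$-module. For any such module $U$ we put
\[
\chi(U)=(1-q)^m\sum_d q^d\dim_{\Ft}U_d .
\]
This is a Laurent polynomial, and it vanishes only for $U=0$.

A homogeneous linear map between the spaces of $R[\Delta^{-1}]$-valued functions on colorings of $w$ and
$w'$ is called {\it integral} if, for every $g$, each of its blocks between $g$-classes sends
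$\Lambda(B)$ into $\Lambda(B')$. An integral map sends $M(w)$ into $M(w')$.
Multiplication by $x_e$ is integral of degree $2$. Define a pairing by
\[
\langle f,f'\rangle=\sum_c\frac{f(c)f'(c)}{\varepsilon(c)},\qquad
\varepsilon=\prod_{\text{nodes}}\ \prod_{\text{pairs of inputs }e,e'}(x_e+x_{e'}) .
\]
On $B$ the function $\varepsilon$ equals $g^{2n(B)}$ times a unit of $\cO(B)$.
On one factor of \eqref{eq:local}, the form $g^{-2}\sum ff'$ has Gram matrix
$\left(\begin{smallmatrix}0&1\\1&g^2\end{smallmatrix}\right)$ in the basis $1,y_Z$.
Hence $\Lambda(B)$ is self-dual, and {\it the adjoint $\phi^*$ of an integral map $\phi$ is integral}.
It has the same degree as $\phi$.

We use four {\it elementary maps} from $w$ to $w'$.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
map & how $w'$ is obtained & factor & degree\\ \hline
birth & add a circle & $\Delta^{-1}$ & $1-N$\\
digon & put a $2$-node on two inputs, or two outputs, of one node & $1$ & $-1$\\
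saddle & exchange the outputs of two marks & $\Delta$ & $N-1$\\
unzip & split a $(k+1)$-node into a $k$-node and a mark & $1$ & $k$\\ \hline
\end{tabular}
\end{center}
The image of $f$ at a coloring $c'$ of $w'$ is the factor times $f(c)$, where $c$ is the coloring of $w$
that agrees with $c'$ on the old arcs. If there is no such coloring, the value is $0$.
The two arcs inside a digon count as new. The adjoint of an unzip is a {\it zip}.
Its factor is $\prod(x_e+x_{e'})$, where $e$ passes through the mark and $e'$ runs over the inputs of
the $k$-node.

By \eqref{eq:local}, $\Lambda(B)/g\Lambda(B)$ is a tensor product of copies of
$V=(\cO_g/g)[y]/(y^2)$, one for each $g$-cycle. This is Khovanov's Frobenius algebra \cite{Kh}
in characteristic two, with coproduct $1\mapsto y\otimes1+1\otimes y$.

\begin{prop}\label{pr:elem}
The elementary maps and their adjoints are integral. Modulo $g$, and up to multiplication by units,
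each non-zero block is the map of $V$ that corresponds to the change of the $g$-cycles:
the identity, unit, counit, product or coproduct.
\end{prop}

\begin{proof}
A birth raises $\kappa$ by one, and $\Delta^{-1}$ has a simple pole along $g$. Its block is the unit.
For a digon, if the new node is a $g$-node, then $n$ and $\kappa$ both rise by one and the block is the
unit. Otherwise $n$ and $\kappa$ are unchanged and the block is the identity.

For a saddle or an unzip the two webs have the same arcs. A block is zero unless $B$ and $B'$ share a
coloring, which we take as the base coloring in \eqref{eq:local}. If an unzip does not separate a pair of
colors $a,a+g$, then $B=B'$, the $g$-cycles and $n$ are unchanged, and the block is the identity.

In the remaining cases the $g$-cycles are reconnected at one place. A saddle keeps $n$ and has a factor
with a simple zero along $g$, while an unzip lowers $n$ by one. In both cases, up to a unit, the block
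sends $g^{n(B)-\kappa(B)}F$, where $F$ is a polynomial in the $x_e$, to
\[
g^{n(B')-\kappa(B')}\,F\cdot\theta,\qquad \theta=g^{1+\kappa(B')-\kappa(B)}\,\mathbf 1_{B\cap B'} .
\]
Let $Z_1,Z_2$ be the cycles of $B'$ through the place of reconnection. Inside $B'$, the subset
$B\cap B'$ is given by $y_{Z_1}=y_{Z_2}$. There are three possibilities.
\begin{itemize}
\item $Z_1\ne Z_2$. One cycle has split, and $\theta=y_{Z_1}+y_{Z_2}+g^2$. Modulo $g$ this is the
coproduct.
\item $Z_1=Z_2$ and two cycles have merged. Then $\theta=1$, and we get the product.
\item $Z_1=Z_2$ and the number of cycles is unchanged. Then $\theta=g$, and the block vanishes
modulo $g$.
\end{itemize}
In each case $\theta\in\cO(B')$. Finally, our pairing modulo $g$ is the Frobenius pairing of $V$ times a
unit. So taking adjoints exchanges unit with counit, and product with coproduct.
\end{proof}

\section{Elementary maps + interpolation = MOY-relations}\label{sec:moy}

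\begin{prop}\label{pr:moy}
For $A=q^N$, each instance of \eqref{eq:circle}--\eqref{eq:three} lifts to a graded isomorphism
between the corresponding direct sums of shifted modules $M$. The components of this isomorphism and of
its inverse are sums of compositions of elementary maps, their adjoints and multiplications by
polynomials in the $x_e$, all performed inside the disc.
\end{prop}

\begin{proof}
Let $w$ be the web to be decomposed. In each case we give integral maps $\iota_j:M(w_j)\to M(w)$ and
check two things. First, $w$ has as many colorings as all the $w_j$ together. Second, the matrix
$(\iota_i^*\iota_j)$ has an inverse whose entries are polynomials in the $x_e$ over $R$.
Then $(\iota^*\iota)^{-1}\iota^*$ is an integral left inverse of the square matrix $\iota=(\iota_j)$,
and so it is the required inverse. To compute $\iota_i^*\iota_j$ we fix the colors outside the disc and
sum over the colors inside, with the product of the two factors multiplied by
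$\varepsilon(w_i)/\varepsilon(w)$.

\medskip\noindent{\it Rules \eqref{eq:circle}.}
For each $a\in Q$ we have $\prod_{b\ne a}(a^2+b^2)=\Delta^2$. Lagrange interpolation therefore gives
\begin{equation}\label{eq:lagr}
\Delta^{-2}\sum_{a\in Q}a^{2l}=
\begin{cases}0,& l<N-1,\\ 1,& l=N-1,\\ \text{an element of }R,& l>N-1.\end{cases}
\end{equation}
Let the new cycle be attached to the arcs $e_1,\dots,e_r$, and let $p$ be one of its own arcs.
A birth, $r$ zips and multiplication by $x_p^j$ give maps $\iota_j:M(\gamma)\to M(\gamma^{(r)})$
with factors
\[
\Delta^{-1}x_p^{\,j}\,\pi,\qquad \pi=\prod_{s=1}^r(x_p+x_{e_s}),\qquad 0\le j\le N-1-r .
\]
They are supported on the colorings that are constant on the new cycle.
Their degrees $1-N+r+2j$ are the exponents of $q$ in $[N-r]$. We have
\[
\iota_i^*\iota_j=\Delta^{-2}\sum_{c(p)\in Q}x_p^{\,i+j}\,\pi ,
\]
since the forbidden values of $c(p)$ contribute zero. By \eqref{eq:lagr}, this matrix has polynomial
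entries, with $1$ on the antidiagonal and $0$ above it. So it has a polynomial inverse.
For $r=0,1$ the number of colorings is multiplied by $N-r$, and we are done.

For $r=2$ write $c_1,\dots,c_4$ for the colors of the four ends. The number of colorings inside the disc
is $N-2$ if $c_1=c_2\ne c_3=c_4$, it is $N-1$ if all four are equal, and it is $1$ if
$c_1=c_4\ne c_2=c_3$. Otherwise it is $0$. This is the count required by \eqref{eq:circle}.

We need one more map, $\iota':M(\gamma')\to M(\gamma^{(2)})$. Create a circle and zip it to the strand
$1\to4$. Insert a digon on the inputs of the new node. Then apply a saddle to one inner arc of the digon
and the strand $3\to2$. The result has degree $(1-N)+1-1+(N-1)=0$. It is supported on $c_1=c_4$,
$c_2=c_3$, and its factor is $x_1+x_p$, where $p$ is the arc of the new cycle that enters the same node
as $1$. On this support $\varepsilon(\gamma^{(2)})/\varepsilon(\gamma')=(x_1+x_p)^2$.
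Thus $\iota'^*\iota'$ is the number of inner colorings, $1$ or $N-1$, and it equals $1$ in $\Ft$.
The supports of $\iota'$ and $\iota_j$ meet only where all four ends have the same color. There
\[
\iota'^*\iota_j=\Delta^{-1}\sum_{c(p)\in Q}x_p^{\,j}(x_p+x_1)=0
\]
by \eqref{eq:lagr}, because $j+1\le N-2$. The same holds for the adjoint $\iota_j^*\iota'$.

\medskip\noindent{\it Rule \eqref{eq:two}.}
A digon doubles the number of colorings. Let $1,2$ be the inputs and $p$ an inner arc.
Take for $\iota_j$, $j=0,1$, the digon map multiplied by $x_p^j$. The degrees are $-1$ and $1$, and
\[
\bigl(\iota_i^*\iota_j\bigr)=\left(\frac{x_1^{i+j}+x_2^{i+j}}{x_1+x_2}\right)
=\begin{pmatrix}0&1\\1&x_1+x_2\end{pmatrix}.
\]

\medskip\noindent{\it Rule \eqref{eq:three}.}
Let $T$ be a single $3$-node with inputs $1,2,3$ and outputs $1',2',3'$. We show that
$M(E_1E_2E_1)\cong M(T)\oplus M(E_1)$. The mirror argument gives
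$M(E_2E_1E_2)\cong M(T)\oplus M(E_2)$, and the rule follows.
Name the arcs so that the three nodes of $E_1E_2E_1$ are
\[
\{1,2\}\to\{s,p\},\qquad \{p,3\}\to\{p',3'\},\qquad \{s,p'\}\to\{1',2'\}.
\]
For all three webs, the input and output colors must agree as multisets, with $c_1\ne c_2$ and
$c_{1'}\ne c_{2'}$. Under these conditions the numbers of inner colorings are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $E_1E_2E_1$ & $T$ & $E_1$\\ \hline
$c_3\notin\{c_1,c_2\}$, $c_3=c_{3'}$ & 2&1&1\\
$c_3\notin\{c_1,c_2\}$, $c_3\ne c_{3'}$ & 1&1&0\\
$c_3\in\{c_1,c_2\}$, $c_3=c_{3'}$ & 1&0&1\\
$c_3\in\{c_1,c_2\}$, $c_3\ne c_{3'}$ & 0&0&0\\ \hline
\end{tabular}
\end{center}
Define $\iota_T$ by inserting digons on the inputs $1,2$ and the outputs $1',2'$ of $T$, and then unzipping
the strand $s$. Its factor is $1$ on the first two rows of the table. Define $\iota_E$ by inserting a digon
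in $E_1$ and zipping $p$ to the third strand. Its factor is $x_p+x_3$ on the first and third rows.
Both maps have degree $0$.

On the second row $\varepsilon(T)=\varepsilon(E_1E_2E_1)$, so $\iota_T^*\iota_T=1$ there.
On the first row, summing over $c(p)\in\{c_1,c_2\}$, we get
\[
\iota_T^*\iota_T=\sum\frac{x_s+x_3}{x_1+x_2}=1,\qquad
\iota_E^*\iota_E=\sum\frac{x_p+x_3}{x_1+x_2}=1,\qquad
\iota_E^*\iota_T=\sum\frac{1}{x_1+x_2}=0 .
\]
The middle formula also holds on the third row, where the missing term is zero.
So $\iota^*\iota$ is the identity.
\end{proof}

By {\it MOY maps} we mean the components of these isomorphisms and of their inverses, together with the
maps induced by isomorphisms of dessins. The following consequence is our source of solutions.

\begin{prop}\label{pr:functional}
Let $U(\gamma)\subset M(\gamma)$ be graded submodules, one for every dessin, which the MOY maps send into
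one another. Then $\gamma\mapsto\chi(U(\gamma))$ and $\gamma\mapsto\chi(M(\gamma)/U(\gamma))$ satisfy
\eqref{eq:circle}--\eqref{eq:three} with $A=q^N$.
\end{prop}

Indeed, each isomorphism of Proposition \ref{pr:moy} restricts to the submodules and descends to the
quotients.

\paragraph{Example: virtual Hopf link.}
Its dessin has one vertex and one edge, and we write $D_{\rm loop}$ for the dimension.
As a web it coincides with the dessin that has two vertices and one edge, so both have
$\chi(M)=[N][N-1]$. The two differ in their matchings. Call a node of a colored dessin {\it crossed} if the
colors follow the link components through it, rather than the Seifert cycles.
The node of the loop is crossed in every coloring, and the node of the other dessin is never crossed.
The submodules used below detect this difference.

\section{What the MOY maps remember: dual graph and cyclic orders}\label{sec:surface}

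Call a simple graph {\it good} if it has no triangles and no twins, that is, no two vertices with the same
set of neighbors.

Let $\Gamma$ be a simple dessin, possibly disconnected, with fewer than $m$ link components.
Color these components by distinct variables $t_1,t_2,\dots$, put $g=t_m$, and let $B_0$ be the $g$-class
of this coloring.

\begin{prop}\label{pr:surface}
Let $\gamma$ be a simple dessin which has either fewer edges than $\Gamma$, or the same number of edges and
at most as many link components. Suppose that $(\phi f)|_{B_0}\notin g\Lambda(B_0)$ for some
$f\in M(\gamma)$ and some composition $\phi:M(\gamma)\to M(\Gamma)$ of MOY maps.
Then there is an isomorphism $\gamma^*\cong\Gamma^*$ which, at each vertex of each good connected
component, preserves or reverses the cyclic order.
\end{prop}

\begin{proof}
{\it Step 1: a surface of genus zero.}
Expand $\phi$ into elementary steps, and each step into blocks. Some chain of $g$-classes, leading from a
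class $B$ of $\gamma$ to $B_0$, gives a map which is non-zero modulo $g$.
Along this chain the $g$-cycles sweep out a compact surface $F$.
By Proposition \ref{pr:elem} it is glued from discs, cylinders and pairs of pants, and the map is the
corresponding composition of Frobenius operations of $V$, with multiplications inserted.

If the gluing graph had a cycle, the normal form of such compositions \cite{Kock} would contain the
handle operator. This operator is multiplication by $2y=0$. Hence the gluing graph is a forest, and
every component of $F$ is a sphere with holes. The color modulo $g$ is constant on each component.
For a residue $a$, let $F_a$ be the part of $F$ with this residue.

\medskip\noindent{\it Step 2: double curves.}
Consider one MOY map in $\phi$, and draw the $g$-cycles of its source and target inside the disc.
Cycles of different residues meet exactly at the crossed nodes that are not $g$-nodes.
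The part of $F$ that lies over this disc has its boundary drawn on
$\partial(\text{disc}\times[0,1])$. Extend this drawing to a map into the ball, with surfaces of different
residues in general position. Outside the disc nothing moves, and each crossing traces a vertical segment.

Doing this for all the MOY maps in $\phi$, we obtain for $a\ne b$ a compact curve $C_{ab}$ along which
$F_a$ meets $F_b$. It is immersed in both surfaces. Its ends are the crossed nodes with residues $a,b$ in
$B$ and in $B_0$. For three distinct residues, the intersection number of $C_{ab}$ and $C_{ad}$ on $F_a$
counts the triple points of $F_a,F_b,F_d$. Thus
\[
\tau(a,b,d)=C_{ab}\cdot C_{ad}\pmod 2
\]
is symmetric in $a,b,d$.

Identify the vertices of $\Gamma^*$ with their residues. For every edge $ab$ of $\Gamma^*$, the curve
$C_{ab}$ has exactly one end in $B_0$, so it has at least one end in $B$.
Since $\gamma$ has no more nodes than $\Gamma$, it has exactly one such node for each edge of $\Gamma^*$ and
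no other nodes. Hence the $g$-cycles of $B$ are the link components of $\gamma$.
Their residues define a map $\gamma^*\to\Gamma^*$ which is bijective on edges and surjective on vertices.
By the assumption on the number of components, it is an isomorphism.

For a vertex $a$, the surface $F_a$ therefore has two boundary circles. They lie on the same component,
because $C_{ab}$ joins them for any neighbor $b$. So $F_a$ is an annulus together with some spheres.
The curve $C_{ab}$ has one end on each boundary circle if $b$ is adjacent to $a$, and it is closed
otherwise.

\medskip\noindent{\it Step 3: triple points.}
Let $a$ lie in a good component, and let $b\ne b'$ be neighbors of $a$. They are not adjacent to each
other. They are not twins, so after exchanging them if necessary we find a vertex $d$ adjacent to $b$ but
not to $b'$. The vertices $a,b,b',d$ are distinct.

On $F_{b'}$ the curves $C_{b'b}$ and $C_{b'd}$ are closed. The genus is zero, so $\tau(b,b',d)=0$.
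On $F_b$ the curves $C_{ba}$ and $C_{bd}$ are homologous modulo two relative to the boundary, and
$C_{bb'}$ is closed. Therefore $\tau(a,b,b')=\tau(b,b',d)=0$.

We have shown that on the annulus of $F_a$ the curves $C_{ab}$, for neighbors $b$ of $a$, intersect pairwise
an even number of times. Take three of them. Modulo two, each is determined by its ends up to adding the
core circle, and adding the core circle changes two of the three intersection numbers.
So the parity of their sum depends only on the ends. If the cyclic orders of the ends on the two boundary
circles disagreed, we could join the ends by three arcs with a single crossing, and the sum would be odd.
Hence the annulus carries the cyclic order at $a$ in $\gamma^*$ to the one in $\Gamma^*$, up to the
orientations of the two link components.
\end{proof}

\section{Results: free parameters and their number}\label{sec:results}

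\begin{teo}\label{th:main}
Let $\cF$ be a set of connected simple dessins. Suppose that whenever two different members of $\cF$ have
isomorphic dual graphs, this graph is good and the two members are not related by reversing link
components. Then $\cF$ is free.
\end{teo}

\begin{proof}
A polynomial relation in $\cS$ is an identity
\begin{equation}\label{eq:relation}
\sum_i\alpha_i\,\gamma_i=\sum_j\beta_j\,\rho_j
\end{equation}
between finite formal combinations of dessins. Here the $\gamma_i$ are distinct disjoint unions of members
of $\cF$, the $\rho_j$ are instances of the rules, and $\alpha_i,\beta_j\in\mathbb Q(q,A)$ with
$\alpha_i\neq0$. For all large $N=2^m$, the substitution $A=q^N$ is defined on all the coefficients and
keeps the $\alpha_i$ non-zero. Fix such an $m$, larger than the number of link components of every
$\gamma_i$.

Among the $\gamma_i$ with the most edges, choose one with the most link components and call it $\Gamma$.
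For each dessin $\delta$, let $U(\delta)\subset M(\delta)$ be generated by the images of the modules
$M(\gamma_i)$, $\gamma_i\ne\Gamma$, under all compositions of MOY maps.
By Proposition \ref{pr:functional}, the functional $h(\delta)=\chi(M(\delta)/U(\delta))$ vanishes on every
$\rho_j$. By construction it vanishes on every $\gamma_i\ne\Gamma$.

If the conclusion of Proposition \ref{pr:surface} held for some $\gamma_i$, the assumption on $\cF$ would
give $\gamma_i=\Gamma$, one connected component at a time. So all elements of $U(\Gamma)$ restrict on $B_0$
to elements of $g\Lambda(B_0)$. On the other hand, for large $s$ the module $M(\Gamma)$ contains the function
\[
(\Delta/g)^s\,g^{\,n(B_0)-\kappa(B_0)}\,\mathbf 1_{B_0},
\]
whose restriction is not in $g\Lambda(B_0)$. Thus $h(\Gamma)\ne0$, and applying $h$ to
\eqref{eq:relation} gives a contradiction.
\end{proof}

In particular, {\bf any choice of one dessin for each connected simple graph with at least one edge gives
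independent variables in the HOMFLY polynomial}. These dessins are indecomposable in the sense of
\cite{MMP}. The rules that lower the number of edges need a loop or a double edge in the dual graph, and
the remaining rules preserve the dual graph of the leading term.

\paragraph{Example: one and two loops.}
The loop dessin has a single edge as its dual graph. The dessin with one vertex and two non-interlaced loops
has a path with two edges. Their dimensions are therefore algebraically independent.
Neither the flip rule $D_{\rm loop}=-[N][N-1]$ nor the factorization rule
$D_{\rm two\ loops}=D_{\rm loop}^2/[N]$ of \cite{MMP12} follows from topological invariance.
This answers the question posed in Section 6 of \cite{MMP}.

\bigskip

Let $p_n$ be the largest size of a free set of dessins with at most $n$ edges.
Counting the dessins allowed by Theorem \ref{th:main}, which we do in Appendix \ref{app:count}, gives the
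following.

\begin{teo}\label{th:growth}
There is a constant $C$ such that, for all large $n$,
\[
(2n-1)!!\;e^{-Cn^{3/4}\ln n}\ \le\ p_n\ \le\ 2n^2\,(2n-1)!!\ .
\]
In particular, $p_n^{1/n}\sim 2n/e$.
\end{teo}

\begin{rmk}
All these parameters are already visible on knots. By triangularity of \eqref{eq:cube}, every $D_\gamma$ is a
linear combination of invariants of links. If a link has several components, bring two of them together by
a virtual detour. The skein relation at that place expresses its invariant through two links with fewer
components.
\end{rmk}

\section{Adding factorization of composites}\label{sec:fact}

A composite $\gamma_1\#\gamma_2$ is obtained from $\gamma_1\sqcup\gamma_2$ by cutting an arc $e_1$ of
$\gamma_1$ and an arc $e_2$ of $\gamma_2$ and rejoining them crosswise. Let $\bar\cS$ be the quotient of $\cS$
by all the relations
\begin{equation}\label{eq:fact}
[N]\,D_{\gamma_1\#\gamma_2}=D_{\gamma_1}D_{\gamma_2}.
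\end{equation}
This is the requirement considered in \cite{MMP}. Our modules satisfy it because the colors form a group.

Define the {\it weight} of a colored dessin to be the set of those $g$ which occur as the sum of the two
colors at an odd number of crossed nodes. For a set $W\subset Q\setminus\{0\}$, let
$M_W(\gamma)\subset M(\gamma)$ consist of the functions supported on colorings of weight $W$.
It is non-zero exactly when such a coloring exists.

\begin{prop}\label{pr:weight}
The functional $h_W(\gamma)=\chi(M_W(\gamma))$ satisfies \eqref{eq:circle}--\eqref{eq:three} with $A=q^N$.
It also satisfies \eqref{eq:fact}, in the form
$[N]\,h_W(\gamma_0\sqcup\gamma_1\#\gamma_2)=h_W(\gamma_0\sqcup\gamma_1\sqcup\gamma_2)$ for every $\gamma_0$.
\end{prop}

\begin{proof}
A MOY map only connects colorings which agree outside a disc. Inside the disc, the curves of two colors
$a\neq b$ cross exactly at the crossed nodes with these colors. The parity of the number of such crossings is
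determined by the colors on the boundary. So MOY maps preserve weights, and Proposition
\ref{pr:functional} applies.

In a coloring of $\gamma_1\#\gamma_2$ the two joining arcs have the same color, because the arcs of each color
form closed cycles. Given a coloring $c$ of $\gamma_0\sqcup\gamma_1\sqcup\gamma_2$, add $c(e_1)+c(e_2)$ to all
the colors of $\gamma_2$, form the composite, and give a new circle the color $c(e_2)$.
This is a bijection onto the colorings of $\gamma_0\sqcup\gamma_1\#\gamma_2\sqcup\bigcirc$.

The bijection and its inverse are $\Ft$-linear in the colors. Hence they match $g$-classes, and they preserve
$\kappa(B)$ because $|B|=2^{\kappa(B)}$. Squaring is additive, so they also match the algebras $\cO(B)$.
At each node they preserve the sum of the two colors and the property of being crossed.
Thus they preserve $n(B)$ and the weight. We obtain a graded isomorphism of the modules $M_W$, and the
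circle contributes $[N]$ by \eqref{eq:circle}.
\end{proof}

A {\it block} is a single edge or a $2$-connected simple graph. Its cycle matroid is connected.

\begin{teo}\label{th:fact}
Let $\cF$ be a set of dessins whose dual graphs are blocks with pairwise non-isomorphic cycle matroids.
Then the $D_\gamma$, $\gamma\in\cF$, are algebraically independent in $\bar\cS$.
\end{teo}

\begin{proof}
Take a relation \eqref{eq:relation}, now allowing instances of \eqref{eq:fact} among the $\rho_j$, and choose
$m$ as before. Let $n$ be the largest number of edges of a $\gamma_i$. Among those with $n$ edges, choose
$\Gamma$ so that the cycle space of $\Gamma^*$ over $\Ft$ has the smallest dimension.
Color the link components of $\Gamma$ by distinct variables. The weight of this coloring is
\[
W=\{t_a+t_b:\ ab\text{ is an edge of }\Gamma^*\},
\]
and it has $n$ elements. In particular, $h_W(\Gamma)\ne0$.

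Suppose that some $\gamma_i$ has a coloring of weight $W$. Then it has $n$ nodes, all of them are crossed, and
their color sums run once through $W$. This gives a bijection from the edges of $\gamma_i^*$ to the edges of
$\Gamma^*$. The colors are constant on link components, so the color sums add up to zero along any cycle of
$\gamma_i^*$. Hence the bijection maps the cycle space of $\gamma_i^*$ into that of $\Gamma^*$.
By the choice of $\Gamma$ it maps onto it, and the two cycle matroids are isomorphic.
A matroid decomposes uniquely into connected components, so $\gamma_i=\Gamma$.

Thus $h_W$ vanishes on every term of \eqref{eq:relation} except $\Gamma$, which is a contradiction.
\end{proof}

For example, $D_{\rm loop}$ and the dimensions of the dessins dual to the triangle, the square, the pentagon,
and so on, remain independent. Let $\bar p_n$ be the analogue of $p_n$ for $\bar\cS$.
Appendix \ref{app:count} deduces the following from Theorem \ref{th:fact}.

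\begin{teo}\label{th:growthfact}
We have $\ n\ln n-2n\ln\ln n-O(n)\le\ln\bar p_n\le n\ln n+O(n)$.
\end{teo}

\section{Conclusion}

We have constructed enough solutions of the MOY-relations on non-planar graphs to prove both conjectures of
\cite{MMP}, including their statements about composites.
\begin{itemize}
\item {\it Minimal conjecture.} The dimension $D_{\rm loop}$ is transcendental over $\mathbb Q(q,A)$, both
in $\cS$ and in $\bar\cS$.
\item {\it Maximal conjecture.} Both algebras contain infinitely many algebraically independent dimensions of
indecomposable dessins. With at most $n$ edges there are $(2n-1)!!\,e^{o(n)}$ independent dimensions in $\cS$
and $n^{(1+o(1))n}$ in $\bar\cS$.
\end{itemize}

We have not found a basis of $\cS$ or the exact numbers $p_n$. Our independence statements concern generic $A$,
and we make no claim about a fixed integer $N$. Appendix \ref{app:relation} shows that a complete description
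must take interchanges of parallel components into account. It would be interesting to know whether these
interchanges generate all the relations between atomic dessins.

\appendix

\section{Counting the parameters}\label{app:count}

\paragraph{Upper bounds.}
A dessin with $k\ge1$ edges and labelled half-edges is given by a permutation and a pairing of $2k$ points.
A connected dessin has at most $2k$ automorphisms, so it has at least $(2k-1)!$ different labellings.
Hence there are at most $2k\,(2k-1)!!$ connected dessins with $k$ edges, and
$\bar p_n\le p_n\le2n^2(2n-1)!!$.

\paragraph{Lower bound in Theorem \ref{th:growth}.}
Put $v=\lceil n^{3/4}\rceil$ and $k=n-2v$. The number of simple graphs with $v$ labelled vertices and $k$ edges is
\[
\binom{\binom v2}{k}=\frac{v^{2k}}{2^k\,k!}\,e^{O(\sqrt n)} .
\]
Their average number of triangles is at most $\binom v3\bigl(k/\binom v2\bigr)^3=O(v)$.
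So at least half of them have at most $C'v$ triangles, for a constant $C'$.
In each such graph delete one edge from every triangle. This leaves a triangle-free graph with $k'=k-O(v)$
edges, and each result arises from at most $e^{O(v\ln n)}$ graphs.

Now add a cycle of $v$ new vertices, and join the $i$-th new vertex to the $i$-th old one.
The resulting graph is connected, has no triangles and has at most $n$ edges. It has no twins.
Indeed, an old vertex has exactly one new neighbor and is determined by it, while a new vertex has two new
neighbors and is determined by its only old neighbor. So the graph is good.

If the old vertices had degrees $d_1,\dots,d_v$ before the last step, the number of choices of cyclic orders is at
least
\[
\prod_i d_i!\ \ge\ \frac{(2k')!}{v^{2k'}}=\frac{(2k)!}{v^{2k}}\,e^{O(v\ln n)} .
\]
The inequality holds because a multinomial coefficient with $v$ parts and total $2k'$ is at most $v^{2k'}$.
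Multiplying the estimates, we get at least
\[
\frac{(2k)!}{2^k\,k!}\,e^{-O(v\ln n)}=(2n-1)!!\;e^{-O(v\ln n)}
\]
labelled good graphs with cyclic orders. At most $(2v)!\,2^{2v}=e^{O(v\ln n)}$ of them are related to a given one
by relabelling and reversals. One representative from each class gives a free set, by Theorem \ref{th:main}.

\paragraph{Lower bound in Theorem \ref{th:growthfact}.}
Put $v=\lceil n/\ln n\rceil$, and fix a wheel on $v$ labelled vertices. It has $2v-2$ edges.
Add any $k=n-2v+2$ further edges. For large $n$ there are at least $v^2/3$ places for them, and so at least
$(v^2/3n)^k$ choices. All the resulting graphs are $3$-connected. By Whitney's theorem \cite{Wh}, two
$3$-connected simple graphs with isomorphic cycle matroids are isomorphic. Theorem \ref{th:fact} now gives
\[
\ln\bar p_n\ \ge\ k\ln\frac{v^2}{3n}-\ln v!\ =\ n\ln n-2n\ln\ln n-O(n).
\]

\section{Atomic does not imply free: example with seven edges}\label{app:relation}

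It is suggested in \cite{MMP} that all atomic dessins may serve as independent variables. We show that this fails
among the $9160$ atomic dessins with seven edges. The mechanism is the interchange of parallel components, which
Gibson and Freund observed for flat virtual links \cite{Fr}.

Take four link components $P,P',O,K$ and seven nodes $0,1,2,3,1',2',3'$. Let the first three components pass their
nodes in the cyclic orders
\[
P=(1\,2\,3),\qquad P'=(3'\,2'\,1'),\qquad O=(0).
\]
Define two dessins by the order along the last component:
\[
\gamma:\ K=(0\;1\;1'\;2\;2'\;3\;3'),\qquad\qquad
\tilde\gamma:\ K=(0\;1'\;1\;2'\;2\;3'\;3).
\]

\begin{prop}
The dessins $\gamma$ and $\tilde\gamma$ are atomic and not isomorphic. In $\cS$, the difference
$D_\gamma-D_{\tilde\gamma}$ is a linear combination of dimensions of dessins with at most six edges.
\end{prop}

\begin{proof}
The $[N-1]$-rule needs a loop in the dual graph. The rule \eqref{eq:three} and the $[N-3]$-rule need a closed walk
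of length three in it. Both are absent, since every node joins $K$ to another component.
The $[2]$-rule and the $[N-2]$-rule need two consecutive nodes of $K$ that lie on the same second component,
and there are none. So no rule applies, and both dessins are atomic.

An isomorphism must preserve $K$ and the node $0$. Consider the component that $K$ meets immediately after $0$.
In $\gamma$ it passes its three nodes in the same cyclic order as $K$ does, and in $\tilde\gamma$ it passes them in
the opposite order. So the dessins are not isomorphic.

Draw $P$ and $P'$ as concentric circles with opposite orientations, with $P$ outside.
Let $K$ pass inwards over both of them three times, returning each time through virtual crossings.
Let $O$ have a single non-virtual crossing with $K$. This diagram has dessin $\gamma$.

Push $P$ over $P'$ by a second Reidemeister move. Carry one of the two new crossings around the annulus, under the
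three strands of $K$ and through the virtual strands. Then cancel it against the other new crossing.
The two circles have changed places, and the new diagram has dessin $\tilde\gamma$, with the same signs of
crossings. The two sums \eqref{eq:cube} are equal, and they contain $D_\gamma$ and $D_{\tilde\gamma}$ with the same
non-zero coefficient. All their other terms have at most six edges.
\end{proof}

The intermediate diagrams have nine non-virtual crossings. This explains why a search through dessins with at most
seven edges does not find the relation.

\end{document}
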